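\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathsf{A}}

\begin{document}
\title{Tensor product growth without character bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen, Shalev and Tiep proved that the Plancherel measure of an irreducible
character of a finite quasisimple group of Lie type grows by a fixed power under
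squaring, unless it is already very large. Their proof depends on deep estimates
for character values. We give a short proof which needs no such estimates.
An application of the Cauchy--Schwarz inequality shows that a character which
grows slowly gives rise to a large normal subset all of whose powers grow slowly,
and a commutator argument rules out such a subset. The same proof covers
reducible characters and alternating groups.
\end{abstract}

\maketitle

\section{Introduction}

By the Product Theorem \cite{BGT,PS}, a generating set $A$ of a finite simple group
of Lie type and bounded rank satisfies $|A^3|\ge |A|^{1+\epsilon}$ unless $A^3$ is
the whole group. Larsen, Shalev and Tiep \cite{LST} found a counterpart for tensor
products of complex representations, in which two factors suffice and the rank is
unrestricted. The purpose of this paper is to give an elementary proof of their result.

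For a character $\chi$ of a finite group $G$, put $|\chi|=\sum\theta(1)^2$, where
$\theta$ runs over the distinct irreducible constituents of $\chi$. The main theorem
of \cite{LST} reads as follows.

\begin{thm}[{\cite[Theorem 1]{LST}}]\label{main}
To each $\delta>0$ there corresponds $\epsilon>0$ such that
$$\min\bigl(|\chi^2|,|\chi\bar\chi|\bigr)\ge|\chi|^{1+\epsilon}$$
for every finite quasisimple group $G$ of Lie type and every $\chi\in\Irr(G)$ with
$|\chi|\le|G|^{1-\delta}$.
\end{thm}

In high rank, the proof in \cite{LST} combines the class number bounds of \cite{FG}
with the uniform character bound of Larsen and Tiep \cite{LT}, which in turn rests on
the theory of character levels \cite{GLT1,GLT2}. In bounded rank it uses Gluck's
character bound \cite{Gl} and the Howlett--Isaacs theorem \cite{HI}. None of these
results is used here. Our argument also gives a more general statement.

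\begin{thm}\label{general}
To each $\delta>0$ there corresponds $\epsilon>0$ such that
$$\min\bigl(|\chi^2|,|\chi\bar\chi|\bigr)\ge|\chi|^{1+\epsilon}$$
for every finite quasisimple group $G$ and every, possibly reducible, character $\chi$
of $G$ with $|\chi|\le|G|^{1-\delta}$ and $|\chi|<|G/\ZB(G)|$.
\end{thm}

The last condition excludes examples such as the regular character of $G/\ZB(G)$. It
is automatic if $G$ is simple, if $|G|$ is large in terms of $\delta$, or if $\chi$ is
irreducible (see Lemma~\ref{center}). Thus Theorem~\ref{general} also contains
\cite[Theorem 2]{LST}, on reducible characters in high rank. It includes two cases
left open in \cite{LST}, namely reducible characters in bounded rank and alternating
groups. For small representations of the latter, faster growth was obtained by
Kleshchev, Larsen and Tiep \cite{KLT}.

\smallskip
The new step is an inequality valid in every finite group, Proposition~\ref{key}. It
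converts growth of normal subsets (unions of conjugacy classes) into growth of
characters. What we need to know about normal subsets is the following.

\begin{thm}\label{cover}
To each $\alpha>0$ there corresponds an integer $k\ge1$ such that $S^k=G$ whenever $G$ is
a finite non-abelian simple group and $S$ is a normal subset with $1\in S=S^{-1}$ and
$|S|\ge|G|^\alpha$.
\end{thm}

This is a weak form of a theorem of Liebeck and Shalev \cite{LS}, who obtain
$k=O(1/\alpha)$. We include a short direct proof, so that the difficulty is not merely
transferred to \cite{LS}. Apart from textbook material, we then rely on just two
quoted facts: the list of Schur multipliers of the simple groups, and Wilson's result
that these groups have bounded commutator width. Both are stated where they are used.

\smallskip
Several of the ideas below have antecedents. For irreducible $\chi$, the case $a=b=1$ of
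Proposition~\ref{key} is the Cauchy--Schwarz step of \cite{LST}. The weighted character
$f_\chi$ of Section 2 is, up to a scalar, the reduced character of Sellke \cite{Se}.
Playing a Pl\"unnecke-type bound against the theorem of \cite{LS} is the method used
for normal subsets by Gill, Pyber, Short and Szab\'o \cite{GPSS}. Our proof of
Theorem~\ref{cover} in bounded rank is a quantitative form of the Iwasawa--Tits
simplicity argument. In high rank it uses the classical device of displacing supports
(see \cite{BIP}, and \cite{Ka} for permutations), together with a much cruder version of
the counting in \cite[\S2]{LT}.

\smallskip
Section 2 contains the inequalities for arbitrary finite groups.
Theorems~\ref{main} and~\ref{general} are deduced in Section 3. Section 4, which is
independent of the other sections, proves Theorem~\ref{cover}.

\section{Preliminaries}

In this section $G$ is any finite group. We write $\E$ for the average over $G$, and
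$(u*v)(g)=\E_y\,u(y)v(y^{-1}g)$, so that $\E(u*v)=\E u\cdot\E v$. For a character $\psi$,
let $f_\psi=\sum\theta(1)\theta$, summed over the distinct irreducible constituents of
$\psi$. This is a character with the same constituents as $\psi$, and
$$f_\psi(1)=\langle f_\psi,f_\psi\rangle=|\psi|.$$
The following estimate is standard.

\begin{lem}\label{eval}
If $u$ is a linear combination of matrix coefficients of a representation with
character $\psi$, then $|u(1)|^2\le|\psi|\cdot\E_x|u(x)|^2$.
\end{lem}

\begin{proof}
Pairing $u$ with the regular character gives
$u(1)=\sum_{\theta\in\Irr(G)}\theta(1)\langle u,\theta\rangle$. By Schur orthogonality
only constituents of $\psi$ contribute, so $u(1)=\langle u,f_\psi\rangle$. Now apply
the Cauchy--Schwarz inequality.
\end{proof}

Fix a character $\chi$ of $G$, and set
\begin{equation}\label{notation}
n=|\chi|,\qquad M=\min\bigl(|\chi^2|,|\chi\bar\chi|\bigr),\qquad f=f_\chi,\qquad
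\mu(x)=\frac{|f(x)|^2}{n}.
\end{equation}
For irreducible $\chi$ we simply have $\mu(x)=|\chi(x)|^2$. In general $\mu$ is a class
function with
$$\mu(x^{-1})=\mu(x),\qquad 0\le\mu(x)\le\mu(1)=n,\qquad \E\mu=1.$$

\begin{prop}\label{key}
For all $a,b\in G$ we have $\mu(a)\mu(b)\le M\cdot(\mu*\mu)(ab)$.
\end{prop}

\begin{proof}
Let $\rho$ afford $f$. The functions
$$x\mapsto f(ax)f(b^{-1}x)\qquad\text{and}\qquad x\mapsto f(ax)\bar{f(b^{-1}x)}$$
are linear combinations of matrix coefficients of $\rho\otimes\rho$ and
$\rho\otimes\bar\rho$ respectively. These representations have the same constituents as
$\chi^2$ and $\chi\bar\chi$. Both functions have squared absolute value
$n^2\mu(ax)\mu(x^{-1}b)$, so Lemma~\ref{eval} gives
\[\mu(a)\mu(b)\le M\cdot\E_x\,\mu(ax)\mu(x^{-1}b)=M\cdot(\mu*\mu)(ab).\qedhere\]
\end{proof}

\begin{cor}\label{set}
Let $S=\{x\in G:\mu(x)\ge n^2/(2M)\}$.
\begin{enumerate}[\rm(i)]
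\item $S$ is a normal subset with $1\in S=S^{-1}$, and for all $k\ge1$,
$$\frac{|S|}{|G|}\ge\frac1{2M},\qquad
\frac{|S^k|}{|G|}\le\frac{2^k}{n}\Bigl(\frac Mn\Bigr)^{2k-1}.$$
\item If $M\le n$, then $G$ has a normal subgroup of index $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Taking $a=b=1$ in Proposition~\ref{key}, we get
\begin{equation}\label{energy}
n^2/M\le\E(\mu^2).
\end{equation}

(i) The elements outside $S$ contribute at most $n^2/(2M)$ to $\E(\mu^2)$, since
$\E\mu=1$. Those in $S$ contribute at most $n^2|S|/|G|$. Hence \eqref{energy} gives the
first inequality. In particular $S$ is non-empty, so it contains $1$, where $\mu$ is
maximal. It is clearly normal and symmetric.

Regard both sides of Proposition~\ref{key} as functions of $b$, and convolve them
$j-1$ times on the right with the non-negative function $\mu$. This gives
$\mu(a)\mu^{*j}(b)\le M\mu^{*(j+1)}(ab)$ for all $j\ge1$, so by induction
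$$\mu(a_1)\cdots\mu(a_k)\le M^{k-1}\mu^{*k}(a_1\cdots a_k).$$
Thus $\mu^{*k}\ge 2^{-k}n^{2k}M^{1-2k}$ at every point of $S^k$. As $\E(\mu^{*k})=1$,
the second inequality follows.

\smallskip
(ii) By \eqref{energy}, $n\le\E(\mu^2)\le n\E\mu=n$. So $\mu$ takes only the values $0$
and $n$, the latter exactly $|G|/n$ times. But $\mu(x)=n$ means that $|f(x)|=f(1)$, that
is, $x$ acts as a scalar in the representation affording $f$. Such elements form a normal
subgroup.
\end{proof}

\begin{exam}
If $N$ is a normal subgroup and $\chi$ is the regular character of $G/N$, then
$M=n=|G/N|$ and $S=N$. Corollary~\ref{set}(i) says that $S$ still behaves like a normal
subgroup of index $n$ when $M/n$ is only assumed to be small.
\end{exam}

\section{Proofs of Theorems \ref{main} and \ref{general}}

The first lemma serves only to deal with the center.

\begin{lem}\label{center}
Let $G$ be a finite quasisimple group with center $Z$, and let $1_G\ne\theta\in\Irr(G)$. Then
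\begin{enumerate}[\rm(i)]
\item $|Z|\le48\,\theta(1)$, and $\log|Z|/\log|G|\to0$ as $|G|\to\infty$;
\item $\theta(1)^2<|G/Z|$.
\end{enumerate}
\end{lem}

\begin{proof}
The list of Schur multipliers \cite[Theorem 5.1.4]{KL} shows that either $Z$ is a
$\{2,3\}$-group of order at most $48$, or $G$ is a quotient of some $\SL_d(q)$ or
$\SU_d(q)$. In the second case $|Z|$ is at most $d$ and is prime to $q$.

(i) We may assume $|Z|>48$, so that we are in the second case with $d>48$. The even
permutation matrices give a non-central subgroup $\Alt_d$ of $G$. Hence $|G|\ge d!/2$.
Moreover $\theta$ is faithful on $\Alt_d$, whose non-trivial irreducible characters have
degree at least $d-1$. Both claims follow.

(ii) Some prime $p$ divides $|G|$ but not $|Z|$: use Burnside's $p^aq^b$ theorem in the
first case, and the defining characteristic in the second. Let $P$ be a Sylow
$p$-subgroup. If $\theta(1)^2\ge|G/Z|$, then $Z$ accounts for all of
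$\sum_x|\theta(x)|^2=|G|$, so $\theta$ vanishes on $P\smallsetminus\{1\}$ and
$\theta(1)^2=|G/Z|$. Then $|P|$ divides $\theta(1)$, so $|P|^2$ divides $|G|$, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Use the notation \eqref{notation}, and write $Z=\ZB(G)$. We may assume $\delta<1$ and $n>1$.
Let $k$ be given by Theorem~\ref{cover} for $\alpha=\delta/4$, and let $n_0$ be
sufficiently large in terms of $\delta$.

Proper normal subgroups of $G$ are central and $1<n<|G/Z|$, so $M\ge n+1$ by
Corollary~\ref{set}(ii). This settles the case $n\le n_0$, provided that
$n_0^\epsilon\le1+1/n_0$.

Now let $n>n_0$, so that also $|G|>n_0$. Taking $\epsilon\le\delta/2$, we may assume
$M\le n^{1+\delta/2}\le|G|^{1-\delta/2}$. By Corollary~\ref{set}(i) and
Lemma~\ref{center}(i), the image of $S$ in $G/Z$ has at least
$|G|^{\delta/2}/(2|Z|)\ge|G|^{\delta/4}$ elements. Hence $S^k$ maps onto $G/Z$. Since
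$\chi$ has a non-trivial constituent, of degree at most $\sqrt n$, the same two results give
$$\frac1{48\sqrt n}\le\frac1{|Z|}\le\frac{|S^k|}{|G|}
\le\frac{2^k}{n}\Bigl(\frac Mn\Bigr)^{2k-1}.$$
As $n>n_0$, it follows that $(M/n)^{2k-1}\ge n^{1/4}$, and so $M\ge n^{1+1/(8k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every irreducible $\chi$ satisfies $|\chi|<|G/\ZB(G)|$ by Lemma~\ref{center}(ii), so
Theorem~\ref{general} applies.
\end{proof}

\section{Proof of Theorem \ref{cover}}

We may assume $\alpha\le1$. The words \emph{bounded} and \emph{large} are understood in
terms of $\alpha$, and $[x,y]=xyx^{-1}y^{-1}$. Since $S$ generates $G$ and contains $1$,
we have $S^{|G|}=G$, so finitely many groups may be ignored. We use the following result of
Wilson \cite[Proposition 2.4]{Wi}:

\smallskip
\emph{There is an absolute constant $w$ such that every element of a finite non-abelian
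simple group is a product of $w$ commutators.}
\smallskip

\noindent(In fact $w=1$ by \cite{LOST}, but any constant will do.)

\smallskip
First let $G$ be of Lie type and bounded rank. A Borel subgroup $B$ is solvable of bounded
derived length $\ell$, and by the Bruhat decomposition it has a bounded number $j$ of
double cosets \cite{Ca}. Each $S^iB=BS^i$ is a union of double cosets. These sets increase
strictly until they reach $G$, because $S$ generates $G$. So $G=S^jB$. Now if $G=S^iH$ for a
subgroup $H$, then every commutator lies in $S^{4i}[H,H]$, as $S$ is normal and symmetric;
hence $G=S^{4iw}[H,H]$. Applying this $\ell$ times gives $G=S^k$ with $k=(4w)^\ell j$.

\smallskip
There remain the alternating groups $\Alt_d$ (not needed for Theorem~\ref{main}) and the
classical groups of dimension $d$, with $d$ large. In the classical case we replace $G$ by
the corresponding group $\SL(E)$, $\SU(E)$, $\Sp(E)$ or $\Omega(E)$, where $E=\F_q^d$, and
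$S$ by its preimage; we still have $|S|\ge|G|^\alpha$. Here $q$ is a square in the unitary
case, and odd-dimensional orthogonal groups in characteristic $2$ are treated as symplectic.

In the last three cases let $V=E$, with its non-degenerate form. For $\SL(E)$ let
$V=E\oplus E^*$, with the symmetric form in which the two summands are totally isotropic and
are paired by evaluation. In this \emph{linear case}, all formed spaces are understood to
come with such a splitting into two totally isotropic summands, which all subspaces and
maps must respect. Thus the isometry group of $V$ is $\GL(E)$. In the orthogonal case,
isometries preserve the quadratic form. We recall a form of Witt's theorem.

\begin{lem}\label{witt}
Let $d\ge16$, and let $U$ be a space of dimension $j\le d/4$ carrying a possibly degenerate
form of the same kind as $V$. There are at least $q^{j(d-2j)}$ isometric embeddings
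$U\to V$, and $G$ permutes them transitively.
\end{lem}

\begin{proof}
Take a basis $u_1,\ldots,u_j$ of $U$ and a subspace $H$ of $V$ with hyperbolic basis
$e_1,f_1,\ldots,e_j,f_j$. For arbitrary $v_1,\ldots,v_j\in H^\perp$, the scalars $c_{il}$
can be chosen to make $u_i\mapsto e_i+v_i+\sum_lc_{il}f_l$ an isometric embedding. (In the
linear case, take each $u_i$ in one summand of $U$, and all terms of its image in the
corresponding summand of $V$.) This gives the count.

The full isometry group $I$ is transitive on embeddings, by Witt's theorem
\cite[Proposition 2.1.6]{KL}. In the linear case, one first matches two given embeddings on
the second summand. On the first summand they then agree modulo the annihilator $K\le E$ of
the image of the second, so they differ by an automorphism of $E$ which is trivial on $E/K$.
Finally, the embedding with all $v_i=0$ is fixed by the isometry group of $H^\perp$, which
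maps onto $I/G$. So $G$ is transitive too.
\end{proof}

The \emph{support} of $x\in G$ is the set of moved points if $G=\Alt_d$, and the subspace
$(x-1)V$ otherwise. Let $\|x\|$ be its cardinality, respectively its dimension, so that
$\|xy\|\le\|x\|+\|y\|$. Put $s=\lfloor\alpha d/10\rfloor$ and $m=\lfloor s/6\rfloor$.

\begin{lem}\label{displace}
\begin{enumerate}[\rm(i)]
\item Each $x\in G$ is a product of at most $d$ elements $y\in G$ with $\|y\|\le32$.
\item If $d$ is large and $a,b\in G$ satisfy $\|a\|,\|b\|\le m$, then
$\sigma a\sigma^{-1}$ commutes with $b$ for some $\sigma\in S^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $G=\Alt_d$. For (i), use $3$-cycles. At most $d^s<|G|^\alpha$ permutations move
at most $s$ points, so some $g\in S$ moves more. Taking alternate points in its cycles, we
find a set of at least $s/3\ge2m$ points which is disjoint from its image under $g$. So some
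conjugate $\sigma$ of $g$ moves the union of the supports of $a$ and $b$ off itself,
proving (ii). From now on $G$ is classical.

\smallskip
(i) We use induction on $d$, the case $d\le16$ being trivial. Let $P$ be a hyperbolic plane
in $V$. By Lemma~\ref{witt}, $P+xP$ lies in a non-degenerate subspace $V_1$ of dimension $16$
($32$ in the linear case). By the same lemma for $V_1$, some $y\in G$ supported in $V_1$
agrees with $x$ on $P$. Then $y^{-1}x$ lies in the classical group of $P^\perp$, to which
induction applies.

\smallskip
(ii) At most $q^{2ds+1}$ endomorphisms of $E$ are the sum of a scalar and a map of rank at
most $s$. Since $|S|\ge q^{\alpha d^2/4}>q^{2ds+1}$, there exists $g\in S$ all of whose
eigenspaces in $E$, and hence in $E^*$, have codimension greater than $s$. We claim that
\begin{equation}\label{off}
\text{if $W\le V$ and $\dim W\le2m$, then $g'W\cap W=0$ for some $g'\in S$.}
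\end{equation}
Take $g'=h^{-1}gh$, with $h\in G$ uniformly random. If $g'W\cap W\ne0$, then $ghu=hv$ for
some non-zero $u,v\in W$, which in the linear case can be taken in the same summand. Fix one
of the at most $q^{4m}$ such pairs $(u,v)$.
\begin{itemize}
\item If $v=\lambda u$, then $hu$ must lie in the $\lambda$-eigenspace of $g$. By
Lemma~\ref{witt}, this has probability at most $q^{d-s}/q^{d-2}$.
\item If $u,v$ are independent, then $(hu,hv)$ must be one of $q^d$ pairs $(z,gz)$. By
Lemma~\ref{witt}, this has probability at most $q^d/q^{2d-8}$.
\end{itemize}
Both bounds are less than $q^{-4m}$ for large $d$, which proves \eqref{off}.

Let $X$ and $Y$ be the supports of $a$ and $b$. Applying \eqref{off} to $X+Y$, we find
$g_1\in S$ such that $X_1=g_1X$ meets $Y$ trivially. Applying it to $X_1$, we find
$g_2\in S$ such that $X_2=g_2X_1$ meets $X_1$ trivially. Give the external direct sum
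$U=X_1\oplus X_2\oplus Y$ the form which agrees with that of $V$ on $X_1\oplus X_2$ and on
$X_1\oplus Y$, and for which $X_2\perp Y$. As $\dim U\le3m\le d/4$, Lemma~\ref{witt} provides
an isometric embedding $\varphi\colon U\to V$ which is the inclusion on $X_1\oplus Y$, and
then an element $h\in G$ which agrees with $\varphi$ on $X_1\oplus X_2$. Thus $hX_1=X_1$ and
$hX_2\perp Y$.

Set $\sigma=(hg_2h^{-1})g_1\in S^2$. The support of $a'=\sigma a\sigma^{-1}$ is
$\sigma X=hX_2$, which is orthogonal to $Y$. An isometry fixes every vector orthogonal to its
support, so $(a'-1)(b-1)=0=(b-1)(a'-1)$. Hence $a'$ commutes with $b$.
\end{proof}

We can now finish the proof of Theorem~\ref{cover}. With $a,b,\sigma$ as in
Lemma~\ref{displace}(ii), write $a=c\cdot\sigma a\sigma^{-1}$, where $c=[a,\sigma]\in S^4$.
Then
$$[a,b]=[c,b]\in S^8.$$
Grouping consecutive factors in Lemma~\ref{displace}(i), we write each element of $G$ as a
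product of $t$ elements $a$ with $\|a\|\le m$, where $t=\lceil d/\lfloor m/32\rfloor\rceil$ is
bounded. The commutator of two such products is a product of $t^2$ conjugates of commutators
of their factors, so every commutator lies in $S^{8t^2}$. Returning to the simple group and
applying Wilson's result, we may take $k=8t^2w$. \qed

\end{document}
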